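\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator{\artanh}{artanh}

\title{\textbf{Entire boosted maximal hypersurfaces in Schwarzschild
spacetime via the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Cogo: for every boost
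parameter, the maximally extended Schwarzschild spacetime contains an entire
maximal hypersurface which passes through the bifurcation sphere and is
boosted in both ends. The height estimate comes from a reflection symmetry
and an explicit barrier depending on one variable. The gradient estimate
comes from the observation that, inside the photon sphere, the static lapse
is superharmonic on every maximal hypersurface. Beyond this, only textbook
elliptic and causal theory is used.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{maximal hypersurface} of a Lorentzian manifold is a spacelike critical
point of the area, or equivalently a spacelike hypersurface with mean
curvature $H=0$. For a graph this is a quasilinear elliptic equation, and the
central issue in solving it is to keep the tangent planes away from the light
cone, where uniform ellipticity is lost.

In Minkowski spacetime, the Dirichlet problem was solved by Bartnik--Simon
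\cite{BS}, and by Calabi \cite{Cal} and Cheng--Yau \cite{CY} the only entire
solutions are the spacelike hyperplanes. Bartnik \cite{Bar} obtained entire
solutions in asymptotically flat spacetimes which carry a suitable time
function and satisfy a uniformity condition in the interior.
Bartnik--Chru\'sciel--\'O~Murchadha \cite{BCO} weakened the asymptotic
hypotheses and treated strictly stationary spacetimes. For stationary black
holes, Chru\'sciel--Wald \cite{CW} constructed maximal hypersurfaces bounded
by the bifurcation surface and asymptotically orthogonal to the Killing field.

The analogues of the \emph{tilted} hyperplanes in the maximally extended
Schwarzschild spacetime were recently constructed by Cogo
\cite{CogoPhD,Cogo}. That proof follows Bartnik's scheme. It introduces a new
Cauchy time function, verifies Bartnik's conditions for it, and glues it to a
boosted time function corrected by the solution of a Poisson equation. It then
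bounds the height by an integral argument, and invokes Bartnik's gradient
estimates and his solution of the Dirichlet problem. Here we prove the same
theorem without any of these steps.

\subsection{Outline of the results}

Let $(\LL,\G)$ be the maximally extended Schwarzschild spacetime of mass
$m>0$. We write $(T,X,\omega)$ for the Kruskal--Szekeres coordinates, $\I$ and
$\I'$ for the two exterior regions, $S=\{T=X=0\}$ for the bifurcation sphere,
and $(t,x)$ for the isotropic coordinates of $\I$; see
Section~\ref{sec:schw}. The isometry $\iota(T,X,\omega)=(-T,-X,\omega)$
exchanges $\I$ and $\I'$. The following notions are those of \cite{Cogo}.

\begin{definition}
A smooth spacelike hypersurface $M\subset\LL$ is \emph{entire} if, in a Cauchy
splitting of $\LL$, it is a global graph over a Cauchy hypersurface. It belongs
to the class $\mathcal B_b$ of \emph{coordinate boosts} of parameter
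$b\in[0,1)$ if it lies in $\I\cup\I'$ outside a compact set and, for large
$|x|$, each of $M\cap\I$ and $\iota(M)\cap\I$ is a smooth graph
\[
t=bx_1+O(\log|x|).
\]
\end{definition}

\begin{theorem}[\textbf{Main Theorem}, Cogo \cite{Cogo}]\label{thm:main}
For every $b\in[0,1)$ there is a smooth entire maximal hypersurface
$M_b\in\mathcal B_b$ with $S\subset M_b$.
\end{theorem}

\begin{corollary}[Cogo \cite{Cogo}]\label{cor:main}
The static time translates of $M_b$ are maximal hypersurfaces of class
$\mathcal B_b$. They foliate exterior Schwarzschild as the level sets of a
time function.
\end{corollary}

As in \cite{Bar,Cogo}, we obtain $M_b$ as a limit of compact solutions, and as
in \cite{Cogo} we take these invariant under $\iota$, so that they contain
$S$. They then lie in $\I\cup S\cup\I'$, and can be estimated in the static
coordinates. Our boundary values are simply $t=bx_1$ on $\{|x|=R\}$. Two
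observations give estimates independent of $R$.

\smallskip
\emph{Height.} The solutions can be taken odd in $x_1$. The spacelike
condition bounds their oscillation on a fixed sphere, a fact also used in
\cite{Cogo}, and oddness turns this into a bound for the height on that
sphere. Moreover, barriers are now needed only in the half-space
$\{x_1\ge0\}$, where a logarithm of $x_1$ alone does the job.

\smallskip
\emph{Gradient.} The Lorentz factor of a hypersurface relative to the static
observers is $\Theta/N$, where $\Theta$ is the normal component of
$\partial_t$ and $N=\sqrt{1-2m/r}$. On a maximal hypersurface $\Theta$ is
subharmonic, which controls the quotient away from the horizon. We show that
$N$ is superharmonic for $2m<r\le3m$, which controls it up to $S$.

\smallskip
The method of continuity in the boost parameter then produces the compact
solutions. The equation for $\Theta$ is classical, compare
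\cite[Section~2]{Bar}. Both the maximum principle for $\Theta$ and the
continuation of maximal hypersurfaces bounded by a bifurcation sphere appear,
for a different purpose, in the recent works of Radu \cite{Radu} and
Huang--Li--Li--Zhu \cite{HLLZ}. We are not aware of an earlier use of the
half-space barrier or of the superharmonicity of $N$ in this problem.

\medskip
\noindent\textbf{Structure of the work.}
Section~\ref{sec:prelim} fixes notation and lists the standard facts we use.
The barriers are given in Section~\ref{sec:barriers} and the gradient estimate
in Section~\ref{sec:lapse}. The proof is completed in Section~\ref{sec:proof}.
Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}, identifies
the explicit coordinate boost to which $M_b$ converges at infinity.

\section{Setup and preliminary results}\label{sec:prelim}

By scaling we assume $m=1$. We fix $b\in[0,1)$ and set
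\[
\eta=\frac{1-b}{2},\qquad \theta=b+\eta<1 .
\]

\subsection{Maximal hypersurfaces}

\noindent\textbf{Standard identities.}
Let $M$ be a maximal hypersurface of a Ricci-flat spacetime, with future unit
normal $\nu$ and second fundamental form $K$. Since $H=0$, the Laplacian on
$M$ of a spacetime function $f$ is the tangential trace of its Hessian:
\begin{equation}\label{eq:trace}
\Delta_Mf=\Box f+\nabla^2f(\nu,\nu).
\end{equation}
If $M$ is deformed with velocity $Y$, the first variation of
$H=\operatorname{div}_M\nu$ is (see \cite[Section~2]{Bar})
\begin{equation}\label{eq:jacobi}
\dot H=\bigl(\Delta_M-|K|^2\bigr)\bigl(-\G(Y,\nu)\bigr).
\end{equation}
In particular, the right-hand side vanishes when $Y$ is a Killing field.

\medskip
\noindent\textbf{Elliptic estimates.}
The H\"older estimate for the gradient \cite[Theorems 13.6, 13.7]{GT} and
Schauder theory \cite[Theorems 6.2, 6.6, 6.17, 6.19]{GT} give the following.
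\begin{itemize}
\item[(E)] Let $\Omega\subset\R^3$ be a smooth bounded domain and let
$h\in C^{2,\alpha}(\overline\Omega)$ solve $a^{ij}\partial_{ij}h+c=0$, with
coefficients depending on $(y,h,\partial h)$ and on a parameter $\beta$.
Suppose that $(\beta,y,h(y),\partial h(y))$ stays in a fixed compact set, near
which the coefficients are smooth and $(a^{ij})$ is positive definite. Then
$h$ is smooth in $\Omega$, and its $C^k$ norms on compact subsets of $\Omega$
are bounded independently of $h$ and $\beta$. If $h=0$ on $\partial\Omega$,
both conclusions hold on $\overline\Omega$.
\end{itemize}
This applies to domains in $\R\times\Sp$ through the identification
$y=e^X\omega$.

\subsection{The Schwarzschild spacetime}\label{sec:schw}

We refer to \cite[Chapter~6]{Wald} for the coordinates below.

\medskip
\noindent\textbf{Kruskal--Szekeres coordinates.}
We have $\LL=\{T^2-X^2<1\}\times\Sp$ and
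\[
\G=\xi\,(-\dd T^2+\dd X^2)+r^2g_{\Sp},\qquad
\xi=\frac{32}{r}e^{-r/2},\qquad
X^2-T^2=\Bigl(\frac r2-1\Bigr)e^{r/2}.
\]
This spacetime is Ricci-flat and globally hyperbolic, with Cauchy hypersurface
$\{T=0\}$. The exterior regions are $\I=\{X>|T|\}$ and $\I'=\iota(\I)$. The
Killing field $Z=\frac14(X\partial_T+T\partial_X)$ vanishes on $S$. Besides
$\iota$, we use the isometry
\[
\sigma(T,X,\omega)=(-T,X,\omega^*),\qquad
\omega^*=(-\omega_1,\omega_2,\omega_3).
\]
A graph $\{T=w(X,\omega)\}$ is spacelike exactly when
\begin{equation}\label{eq:q}
q:=(\partial_Xw)^2+\xi r^{-2}|\nabla_\omega w|^2<1 .
\end{equation}
In this case $-\G(\nu,\xi^{-1/2}\partial_T)=(1-q)^{-1/2}$, and $H=0$ is a
quasilinear elliptic equation for $w$ with smooth coefficients.

\medskip
\noindent\textbf{Static coordinates.}
On $\I$ let $t=4\artanh(T/X)$ and $x=\rho\,\omega$, where $\rho=|x|>\frac12$
is defined by $r=\rho\varphi^2$ with $\varphi=1+\frac1{2\rho}$. Then
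$Z=\partial_t$ and
\[
\G=-N^2\dd t^2+N^{-2}\dd r^2+r^2g_{\Sp}=-N^2\dd t^2+\varphi^4|\dd x|^2,
\qquad N=\sqrt{1-\frac2r}=\frac{2\rho-1}{2\rho+1}.
\]
The map $\sigma$ changes the signs of $t$ and $x_1$. For a spacelike
hypersurface we put
\[
\Theta=-\G(Z,\nu),\qquad\text{and in $\I$}\qquad
e_0=Z/N,\quad v=-\G(e_0,\nu)=\Theta/N\ge1 .
\]
Set $\kappa=N^2\varphi^{-4}<1$ and $\mu=N^2\varphi^2=(1-\frac1{2\rho})^2$. A
graph $\{t=u(x)\}$ is spacelike exactly when $\kappa|\partial u|^2<1$, and
then $v=(1-\kappa|\partial u|^2)^{-1/2}$. Its area is
$\int\varphi^6v^{-1}\dd x$, so it is maximal exactly when
\begin{equation}\label{eq:Q}
Qu:=\partial_i(\mu v\,\partial_iu)
=a^{ij}(x,\partial u)\,\partial_{ij}u+c(x,\partial u)=0,
\end{equation}
where, with primes denoting derivatives in $\rho$,
\begin{equation}\label{eq:coeff}
a^{ij}(x,p)=\mu v\,(\delta_{ij}+\kappa v^2p_ip_j),\qquad
c(x,p)=\Bigl(\mu'v+\tfrac12\mu\kappa'v^3|p|^2\Bigr)\frac{p\cdot x}{\rho}.
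\end{equation}
The coefficients do not depend on $u$, and the spacelike $p$ form a convex set.
So for two spacelike functions, $Qu_1-Qu_2$ is a linear elliptic operator
without zeroth-order term applied to $u_1-u_2$. The comparison principle
therefore holds on compact regions of $\{\rho>\frac12\}$.

\medskip
\noindent\textbf{Graphs through the bifurcation sphere.}
Let $\{T=w\}$ be spacelike with $w(0,\cdot)=0$. Since $|\partial_Xw|<1$,
\begin{equation}\label{eq:ray}
|w|<X\quad\text{and}\quad\partial_X(X^2-w^2)>0\qquad\text{for }X>0 .
\end{equation}
Thus the part $X>0$ of the graph lies in $\I$, and for each fixed $\omega$ the
radius $\rho$ increases from $\frac12$ with positive derivative in $X$. This
part is therefore also a static graph $\{t=u(x)\}$.

\section{Barriers in the asymptotically flat ends}\label{sec:barriers}

Since $\mu',\kappa'=O(\rho^{-2})$, by \eqref{eq:coeff} we can fix
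$L=L(b)\ge1$ such that
\begin{equation}\label{eq:L}
(a^{ij})\ge\tfrac14(\delta_{ij}),\qquad |c|\le\frac{\eta L}{16\rho^2}
\qquad\text{whenever }\rho\ge1,\ |p|\le\theta .
\end{equation}

\begin{lemma}\label{lem:barriers}
Let $\beta\in[0,b]$ and $R>L$, and let $\psi$ be one of the functions
\[
\psi_1=12L+\eta L\log\Bigl(1+\frac{x_1}{L}\Bigr)
\ \text{ on }\{\rho\ge L,\ x_1\ge0\},\qquad
\psi_2=\eta(R-\rho)\ \text{ on }\{\rho\ge L\}.
\]
Then $\beta x_1\pm\psi$ are spacelike and
$Q(\beta x_1+\psi)\le0\le Q(\beta x_1-\psi)$.
\end{lemma}

\begin{proof}
In both cases $|\partial\psi|\le\eta$, so
$|\partial(\beta x_1\pm\psi)|\le\theta$. The Euclidean Hessian of $\psi$ is
negative semidefinite, and both
\[
-\Delta\psi_1=\frac{\eta L}{(L+x_1)^2}\qquad\text{and}\qquad
-\Delta\psi_2=\frac{2\eta}{\rho}
\]
are at least $\eta L/(4\rho^2)$. By \eqref{eq:L},
$\pm Q(\beta x_1\pm\psi)=a^{ij}\partial_{ij}\psi\pm c
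\le\frac14\Delta\psi+|c|\le0$.
\end{proof}

\section{The static lapse inside the photon sphere}\label{sec:lapse}

\begin{lemma}\label{lem:lapse}
On every maximal hypersurface $M\subset\I$,
\[
\Delta_MN\le(v^2-1)\,\frac{r-3}{Nr^4}.
\]
In particular, $N$ is superharmonic on $M\cap\{r<3\}$.
\end{lemma}

\begin{proof}
Complete $e_0$ and $e_1=N\partial_r$ to an orthonormal frame by $e_2,e_3$. We
have $\operatorname{grad}N=r^{-2}e_1$ and
\[
\nabla_{e_0}e_1=\frac{e_0}{Nr^2},\qquad\nabla_{e_1}e_1=0,\qquad
\nabla_{e_A}e_1=\frac Nr\,e_A\quad(A=2,3).
\]
Hence the matrix $\nabla^2N(e_i,e_j)$, $0\le i,j\le3$, is diagonal with entries
\[
-\frac1{Nr^4},\qquad-\frac{2N}{r^3},\qquad\frac N{r^3},\qquad\frac N{r^3},
\]
and $\Box N=1/(Nr^4)$. Write $\nu=ve_0+\nu'$ with $\nu'\perp e_0$, so that
$|\nu'|^2=v^2-1$. By \eqref{eq:trace},
\[
\Delta_MN\le\frac{1-v^2}{Nr^4}+(v^2-1)\frac N{r^3}
=(v^2-1)\frac{N^2r-1}{Nr^4},
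\]
and $N^2r-1=r-3$.
\end{proof}

\begin{proposition}[\textbf{Gradient estimate}]\label{prop:gradient}
Let $M\subset\I\cup S$ be a smooth compact maximal hypersurface with boundary
$S\cup\Sigma$, where $\Sigma\subset\I$. Then $v\le\sqrt3\,\max_\Sigma v$ on
$M\setminus S$.
\end{proposition}

\begin{proof}
Let $\Gamma=\max_\Sigma v$. The function $\Theta$ is smooth on $M$, vanishes
on $S$, and equals $Nv>0$ elsewhere. By \eqref{eq:jacobi},
$\Delta_M\Theta=|K|^2\Theta\ge0$, so $\Theta\le\Gamma$ on $M$.

Now consider the continuous function $\Theta-\sqrt3\,\Gamma N$ on $M$. It
vanishes on $S$. It is nonpositive on $\Sigma$, and also on $\{r\ge3\}$, where
$\sqrt3N\ge1$. On the rest of $M$ it is subharmonic by Lemma~\ref{lem:lapse}.
It is therefore nonpositive everywhere, and we divide by $N$.
\end{proof}

\section{Boosted maximal hypersurfaces in Schwarzschild}\label{sec:proof}

\subsection{Boundary data and a priori estimates}

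Let $\beta\in[0,b]$ and $R\ge R_0:=L+12L/\eta$. Denote by $\ell$ the value of
$\sqrt{X^2-T^2}$ at $\rho=R$, and put $\tau(\omega)=\beta R\omega_1/4$. The
sphere $\Sigma=\{\rho=R,\ t=\beta x_1\}\subset\I$ is given by
$(T,X)=\ell(\sinh\tau,\cosh\tau)$. We span $\Sigma\cup\iota(\Sigma)$ by a
graph over
\[
D_\beta=\{(X,\omega)\in\R\times\Sp:\ |X|\le\ell\cosh\tau(\omega)\}.
\]
By a \emph{solution of $(P_{\beta,R})$} we mean a function
$w\in C^\infty(D_\beta)$ whose graph $M=\{T=w\}\subset\LL$ is spacelike and
maximal, with $w=X\tanh\tau$ on $\partial D_\beta$ and
\begin{equation}\label{eq:sym}
w(-X,\omega)=-w(X,\omega)=w(X,\omega^*).
\end{equation}
Condition \eqref{eq:sym} says that $M$ is invariant under $\iota$ and $\sigma$.
It implies $w(0,\cdot)=0$. By \eqref{eq:ray}, $M\cap\I$ is then the graph of a
smooth function $u$ on $\{\frac12<\rho\le R\}$. This function is odd in $x_1$,
solves $Qu=0$, and equals $\beta x_1$ on $\{\rho=R\}$.

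\begin{proposition}[\textbf{A priori estimates}]\label{prop:apriori}
Every solution of $(P_{\beta,R})$ satisfies, on $M\cap\I$,
\begin{align}
|t-\beta x_1|&\le12L+\eta L\log(1+\rho/L),\label{eq:height}\\
v&\le\sqrt3\,(1-\theta^2)^{-1/2}.\label{eq:tilt}
\end{align}
Moreover, for every $X_0>0$ there is $q_0=q_0(b,X_0)<1$, independent of $w$,
$\beta$ and $R$, such that
\begin{equation}\label{eq:C1}
|w|\le|X|,\qquad q\le q_0\qquad\text{on }D_\beta\cap\{|X|\le X_0\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Height on $\{\rho=L\}$.} For $\rho\ge1$ the spacelike condition gives
$|\partial u|<\varphi^2/N\le27/4$. Every point of the sphere $\{\rho=L\}$ is
joined by an arc of length at most $\pi L/2$ to the equator $\{x_1=0\}$, where
$u=0$. Hence
\begin{equation}\label{eq:sphere}
|u|\le11L,\qquad|u-\beta x_1|\le12L\qquad\text{on }\{\rho=L\}.
\end{equation}

\emph{Height on $\{\rho\ge L\}$.} The function $u-\beta x_1$ vanishes on
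$\{x_1=0\}$ and on $\{\rho=R\}$. With \eqref{eq:sphere}, this gives
$|u-\beta x_1|\le\psi_1$ on the boundary of $\{L\le\rho\le R,\ x_1\ge0\}$. By
Lemma~\ref{lem:barriers} and the comparison principle, the same holds inside.
Oddness yields \eqref{eq:height} for $\rho\ge L$.

\emph{Height on $\{\rho\le L\}$.} We have $|w|\le\lambda|X|$ with
$\lambda=\max_{D_\beta}|\partial_Xw|<1$. So $u=4\artanh(w/X)$ is bounded, and
$X\to0$, hence $\Theta\to0$, uniformly as $\rho\to\frac12$. (At this point no
uniformity in $w$ is needed.) Note also that
$\mu v|\partial u|\le\varphi^4\Theta$. We multiply \eqref{eq:Q} by
$\zeta=(u-11L)_+$, which vanishes on $\{\rho=L\}$, and integrate by parts:
\[
\int_{\{s<\rho<L\}}\mu v\,|\partial\zeta|^2
\le\int_{\{\rho=s\}}\zeta\,\varphi^4\Theta\longrightarrow0
\qquad\text{as }s\to\tfrac12 .
\]
Thus $\zeta=0$ for $\rho\le L$, and $|u|\le11L$ there by oddness. This
completes the proof of \eqref{eq:height}.

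\emph{Gradient.} Since $\eta(R-L)\ge12L$, we have $|u-\beta x_1|\le\psi_2$ on
the boundary of $\{L\le\rho\le R\}$, hence inside by
Lemma~\ref{lem:barriers}. Both sides vanish on $\{\rho=R\}$, so
$|\partial u|\le\beta+\eta\le\theta$ there. Thus $v\le(1-\theta^2)^{-1/2}$ on
$\Sigma$, and Proposition~\ref{prop:gradient}, applied to $M\cap\{X\ge0\}$,
gives \eqref{eq:tilt}.

\emph{Return to Kruskal--Szekeres coordinates.} The bound $|w|\le|X|$ follows
from \eqref{eq:ray} and \eqref{eq:sym}. On $M\cap\{0<X\le X_0\}$ we have
$X^2-T^2\le X_0^2$. So $\rho$, and by \eqref{eq:height} also $|t|$, is bounded
in terms of $b$ and $X_0$. The unit vector $n=\xi^{-1/2}\partial_T$ satisfies
$-\G(n,e_0)=\cosh(t/4)$. The Cauchy--Schwarz inequality in $e_0^\perp$ gives
\[
(1-q)^{-1/2}=-\G(\nu,n)\le2v\cosh(t/4),
\]
which is bounded by \eqref{eq:tilt}. The bound extends to $-X_0\le X\le0$ by
continuity and symmetry.
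\end{proof}

The set $\{|T|\le|X|\le X_0\}$ is compact in $\LL$. Hence \eqref{eq:C1}
confines $(X,\omega,w,\dd w)$ to a compact set on which \eqref{eq:q} holds,
as required in (E).

\begin{proposition}\label{prop:dirichlet}
For every $R\ge R_0$, the problem $(P_{b,R})$ has a solution.
\end{proposition}

\begin{proof}
Let $J$ be the set of $\beta\in[0,b]$ for which $(P_{\beta,R})$ has a
solution. The function $w=0$ shows that $0\in J$. To fix the domain and the
boundary values, we describe the graphs by
\[
X=s\cosh\tau(\omega),\qquad T=s\sinh\tau(\omega)+h(s,\omega),\qquad
(s,\omega)\in D_0=[-\ell,\ell]\times\Sp .
\]
The unknown $h$ lies in the space $C^{2,\alpha}_0(D_0)$ of $C^{2,\alpha}$
functions vanishing on $\partial D_0$, and \eqref{eq:sym} is equivalent to the
same condition on $h$. On the open set of pairs $(\beta,h)$ giving a spacelike
graph in $\LL$, the mean curvature is a smooth map with values in
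$C^{0,\alpha}(D_0)$.

\emph{$J$ is open in $[0,b]$.} By \eqref{eq:jacobi}, the derivative of this
map with respect to $h$ at a solution is
\[
\dot h\longmapsto\bigl(\Delta_M-|K|^2\bigr)(f\dot h),\qquad
f=-\G(\partial_T,\nu)>0 .
\]
Since $|K|^2\ge0$, this is an isomorphism
$C^{2,\alpha}_0(D_0)\to C^{0,\alpha}(D_0)$ \cite[Theorem~6.14]{GT}. The
implicit function theorem gives a locally unique maximal graph for each nearby
$\beta$, and it is smooth by (E). The isometries $\iota$ and $\sigma$ act on
$h$ by $h\mapsto-h(-s,\omega)$ and $h\mapsto-h(s,\omega^*)$. They preserve
maximality for each $\beta$ and fix the initial solution. By local uniqueness
they fix the nearby solutions, which is \eqref{eq:sym}.

\emph{$J$ is closed.} Apply \eqref{eq:C1} with $X_0=\ell\cosh(bR/4)$. By (E),
the solutions $h$ with $\beta\in J$ are bounded in every $C^k(D_0)$. So if
$\beta_j\in J$ and $\beta_j\to\beta$, a subsequence of corresponding solutions
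converges smoothly. The limit has $q\le q_0<1$ and solves $(P_{\beta,R})$.

Therefore $J=[0,b]$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w_R$ solve $(P_{b,R})$. As $R\to\infty$ we have $\ell\to\infty$, so the
domains exhaust $\R\times\Sp$. By \eqref{eq:C1}, (E) and a diagonal argument,
a sequence $w_{R_j}$ with $R_j\to\infty$ converges smoothly on compact sets to
some $w\in C^\infty(\R\times\Sp)$. The limit satisfies \eqref{eq:sym} and
\eqref{eq:C1}. Its graph $M_b$ is therefore smooth, spacelike, maximal and
invariant under $\iota$ and $\sigma$, and it contains $S$.

\emph{$M_b$ is a coordinate boost.} By \eqref{eq:ray},
$M_b\subset\I\cup S\cup\I'$. The pointwise inequalities \eqref{eq:height} and
\eqref{eq:tilt}, with $\beta=b$, pass to $M_b\cap\I$. In particular,
\begin{equation}\label{eq:linear}
|t|\le12L+\theta\rho\qquad\text{on }M_b\cap\I .
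\end{equation}
Bounds on $\rho$ and $t$ bound $X$, so $\rho\to\infty$ as $X\to\infty$ on
$M_b$. By \eqref{eq:ray}, $M_b\cap\I$ is then the graph of a smooth function
$u$ on all of $\{\rho>\frac12\}$, and $u=bx_1+O(\log|x|)$ by
\eqref{eq:height}. Since $\iota(M_b)=M_b$, we have $M_b\in\mathcal B_b$.

\emph{$M_b$ is entire.} We show that every inextendible timelike curve
$\gamma$ meets $M_b$ exactly once. Let $F=T-w(X,\omega)$. Since
$M_b=\{F=0\}$ is spacelike and $\partial_TF=1$, the derivative of $F$ along
$\gamma$ towards the future is positive at each zero. So there is at most one
zero.

Suppose there is none. As $F\circ\iota=-F$, we may assume $F<0$ on $\gamma$.
To the future of the point where $\gamma$ crosses $\{T=0\}$ we have
$0\le T<w\le|X|$, so this half of $\gamma$ stays in $\I$ or in $\I'$. Since
$\iota\circ\sigma$ preserves $T$ and $F$, we may assume it stays in $\I$.
There $|\dd x/\dd t|<1$, so $\rho\le\rho_0+t$, where $\rho_0$ is the radius at
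$t=0$. By \eqref{eq:linear},
\[
0\le t<u(x)\le12L+\theta(\rho_0+t).
\]
As $\theta<1$, this bounds $t$, hence $\rho$, hence $X$. The future half of
$\gamma$ thus stays in a compact set $\{|T|\le|X|\le X_0\}$. This is
impossible for an inextendible timelike curve in a globally hyperbolic
spacetime \cite[Lemma~14.13]{ON}.

So $M_b$ is a Cauchy hypersurface. In a smooth Cauchy splitting
$\LL\cong\R\times\mathcal C$ (see \cite{BeS}), each timelike line
$\R\times\{p\}$ meets $M_b$ exactly once, and transversally. Hence $M_b$ is a
smooth global graph over $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The flow of $Z$ consists of isometries which commute with $\iota$ and
translate $t$. The images of $M_b$ are therefore maximal and belong to
$\mathcal B_b$. In $\I$ they are the level sets of $t-u(x)$. This function is
smooth on all of $\I$, and its gradient is timelike because $M_b$ is spacelike.
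\end{proof}

\appendix
\section{The asymptotic profile}\label{app}

Although this is not part of the statement of Theorem~\ref{thm:main}, the
hypersurface built in \cite{Cogo} approaches, at rate $|x|^{-\varepsilon}$, a
boost corrected by a solution of the Poisson equation \eqref{eq:poisson}
below. The same can be read off afterwards for our $M_b$, with a correction
that is explicit and bounded. Let $z=(\sqrt{1-b^2}\,x_1,x_2,x_3)$ and
\[
f_b=\frac{1+b^2}{b}\,\log\frac{|x|+x_1}{|z|+z_1}\quad(b>0),\qquad f_0=0 .
\]
Since $(|x|+x_1)(|x|-x_1)=(|z|+z_1)(|z|-z_1)$, the function $f_b$ extends
smoothly to $\R^3\setminus\{0\}$ and is odd in $x_1$. It is homogeneous of
degree zero.

\begin{proposition}
For every $\varepsilon\in(0,1)$, the function $u$ describing $M_b\cap\I$
satisfies $u=bx_1+f_b+O(|x|^{-\varepsilon})$.
\end{proposition}

\begin{proof}
We have $\Delta_z=\Delta_x+\frac{b^2}{1-b^2}\partial_{x_1}^2$. Off the
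$x_1$-axis, $\log(|z|+z_1)$ is $\Delta_z$-harmonic, while $\log(|x|+x_1)$ is
$\Delta_x$-harmonic with $x_1$-derivative $1/\rho$. Hence
\begin{equation}\label{eq:poisson}
\Delta_zf_b=-\frac{b(1+b^2)}{1-b^2}\,\frac{x_1}{\rho^3}.
\end{equation}
For $\lambda\ge1$, the function $\lambda^{-1}u(\lambda y)$ solves the maximal
surface equation of mass $1/\lambda$ on $\{1\le|y|\le4\}$. By \eqref{eq:tilt}
and \eqref{eq:linear}, (E) applies with the mass as a parameter in $[0,1]$,
and gives $\partial^ku=O(\rho^{1-k})$. Now regard \eqref{eq:Q} as a linear
equation $a^{ij}\partial_{ij}h=-c$ for $h=u-bx_1=O(\log\rho)$. The scaled
Schauder estimate gives $\rho|\partial h|+\rho^2|\partial^2h|=O(\log\rho)$.
We insert this in \eqref{eq:coeff}, together with
$\mu'=\rho^{-2}+O(\rho^{-3})$ and $\kappa'=4\rho^{-2}+O(\rho^{-3})$, and find
\[
0=\sqrt{1-b^2}\;Qu=\Delta_zh+\frac{b(1+b^2)}{1-b^2}\frac{x_1}{\rho^3}
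+O(\rho^{-3}\log^2\rho).
\]
Let $\phi\in C^\infty(\R^3)$ be $h-f_b$ multiplied by a radial cut-off equal
to $0$ for $\rho\le1$ and to $1$ for $\rho\ge2$. By \eqref{eq:poisson},
$\Delta_z\phi=O(|z|^{-2-\varepsilon})$, so the Newtonian potential of
$\Delta_z\phi$ is $O(|z|^{-\varepsilon})$. This potential differs from $\phi$
by an entire harmonic function of at most logarithmic growth, that is, by a
constant. Both functions are odd in $z_1$, so the constant is zero.
\end{proof}

\end{document}
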